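\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\newcommand{\oo}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fn}{Fn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Corollary \ref{allprod}}
\newtheorem*{introC}{Corollary \ref{equi}}

\title{On arbitrary products of $e$-separable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
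A space is \emph{$e$-separable} if it has a $\sigma$-closed-discrete dense subset. Dias and Soukup determined when $e$-separability is preserved by all products of a given size $\kappa\le\cc$. We remove the bound on $\kappa$. For infinite $\lambda\le\kappa$, every product of $\kappa$ many $e$-separable spaces, exactly $\lambda$ of which are not countably compact, is $e$-separable iff $\kappa\le 2^\lambda$ and $D(\oo)^\lambda$ has a closed discrete subset of size $\lambda$. We also characterize the $e$-separable products of completely metrizable spaces, and show that the failure of this characterization for metrizable spaces is equiconsistent with a weakly compact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far the Hewitt--Marczewski--Pondiczery theorem extends to \emph{$e$-separable spaces}, that is, to spaces in which some countable union of closed discrete sets is dense. The class goes back to Kurepa \cite{kurepa}, and it contains all separable and all metrizable spaces.

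Its products were studied by Dias and Soukup \cite{DS}. The cube $D(2)^{\cc^+}$ is not $e$-separable, so they concentrated on products with at most $\cc$ factors. They proved that, for $\kappa\le\cc$, all products of at most $\kappa$ many $e$-separable spaces are $e$-separable iff there is no uncountable $\theta\le\kappa$ for which the language $\mc L_{\theta,\oo}$ is weakly compact \cite[Lemma 5.7 and Theorem 5.10]{DS}. Consequently, the existence of a counterexample with at most $\cc$ factors is equiconsistent with a weakly compact cardinal. Beyond $\cc$, they obtained sufficient conditions for powers and for certain special products \cite[Theorem 3.5, Lemmas 5.15 and 6.1]{DS}.

We show that the bound $\cc$ is due only to the countably compact factors, and we give the exact preservation theorem for any number of factors. Following Mr\'owka \cite{Mr1,Mr2}, let $\mc M$ be the class of infinite cardinals $\lambda$ such that $D(\oo)^\lambda$ has a closed discrete subset of size $\lambda$.

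\begin{introA}
Let $\lambda\le\kappa$ be infinite cardinals. Every product of $\kappa$ many $e$-separable spaces, exactly $\lambda$ of which are not countably compact, is $e$-separable if and only if $\kappa\le2^\lambda$ and $\lambda\in\mc M$.
\end{introA}

The theorem of Dias and Soukup follows by taking $\kappa\le\cc$. The new statement says more even in that range. For instance, a product of exactly $\cc$ many non-countably-compact $e$-separable spaces is always $e$-separable, whatever happens below $\cc$. We also obtain the following two consequences.

\begin{introB}
All products of non-countably-compact $e$-separable spaces, of any size, are $e$-separable iff there is no uncountable $\theta$ such that $\mc L_{\theta,\oo}$ is weakly compact.
\end{introB}

\begin{introC}
The existence of a non-$e$-separable product of exactly $\lambda$ many infinite discrete spaces, for some successor cardinal $\lambda<\cc$, is equiconsistent with a measurable cardinal.
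\end{introC}

Section \ref{prelim} collects the background. In Section \ref{dande} we consider a single product and ask whether a shortage of large closed discrete sets is the only obstacle to its $e$-separability. It is, for products of completely metrizable spaces. Section \ref{counter} shows that this criterion fails in ZFC for separable factors, and consistently for metrizable ones. We do not have a necessary and sufficient condition for a single product with arbitrary factors. The main results are in Section \ref{pres}, where Theorem \ref{main} is deduced from a finer theorem that also prescribes the density of each factor. The last section answers Problems 3.10 and 4.6 of \cite{DS}.

\medskip

All spaces are non-empty and $T_1$, and $D(\nu)$ is the discrete space on $\nu$. Given spaces $X_i$ $(i\in I)$ and $J\subseteq I$, we put $X_J=\prod_{i\in J}X_i$. We call $X_J$ a \emph{subproduct}, and a \emph{cofinite} one if $I\setm J$ is finite. The least infinite $\mu$ with $2^\mu\ge\kappa$ is denoted by $\log\kappa$. Our general references are \cite{engelking} and \cite{Jech}.

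\section{Preliminaries}\label{prelim}

We first name the obvious necessary condition for $e$-separability.

\begin{defin}
A space $X$ is \emph{wide} if it has a $\sigma$-closed-discrete subset of size $d(X)$. It is \emph{locally wide} if each of its non-empty open subspaces is wide.
\end{defin}

Open subspaces and finite products of $e$-separable spaces are $e$-separable. In particular, $e$-separable spaces are locally wide. A countably compact $e$-separable space is separable. No closed discrete subset of $X$ is larger than the weight $w(X)$.

\begin{fact}[see {\cite[Chapter 5]{Ju2}}]\label{hmp}
If $I$ is infinite then
$$d(X_I)\le\max\{\log|I|,\ \sup\nolimits_{i\in I}d(X_i)\}.$$
Equality holds if the factors are Hausdorff and have at least two points.
\end{fact}

Closed discrete sets in products are conveniently detected by ultrafilter limits (see e.g.\ \cite{Li1}). We use this standard method in the following form.

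\begin{defin}
We write $Y\preceq Z$ if there is a function $g:Y\to Z$, not necessarily continuous, such that an ultrafilter $\mc U$ on $Y$ converges whenever $g(\mc U)$ converges.
\end{defin}

\begin{obs}\label{order}
\begin{enumerate}
\item The relation $\preceq$ is transitive, and $Y\preceq Z$ if $Y$ embeds in $Z$ as a closed subspace.
\item If $Y_i\preceq Z_i$ for all $i\in I$ then $Y_I\preceq Z_I$. If $C$ is compact then $Y\times C\preceq Y$.
\item For infinite $\delta$, we have $D(\delta)\preceq Z$ iff $Z$ has a closed discrete subset of size $\delta$.
\item If $Y\preceq Z$ and $Y$ has a $\sigma$-closed-discrete subset of uncountable size $\delta$, then so does $Z$.
\end{enumerate}
\end{obs}

\begin{proof}
Items (1) and (2) are immediate. For (3), suppose that $g$ witnesses $D(\delta)\preceq Z$. No non-principal ultrafilter on $\delta$ has a convergent image, so each point of $Z$ has a neighbourhood with finite preimage. Hence $g$ is finite-to-one and its range is closed discrete. The converse follows from (1). For (4), apply (3) to the infinite pieces of the given set.
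\end{proof}

\begin{lemma}\label{code}
\begin{enumerate}
\item If $\mu_j$ $(j\in J)$ are non-zero cardinals with supremum $\mu$, then $D(\mu)\preceq D(|J|)\times\prod_{j\in J}D(\mu_j)$.
\item If $\nu$ is infinite and $Z\subseteq D(2)^\nu$, then $D(|Z|)\preceq Z\times D(\nu)^{|Z|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\alpha<\mu$ choose $j(\alpha)$ with $\alpha<\mu_{j(\alpha)}$. Let $g_j(\alpha)=\alpha$ if $\alpha<\mu_j$, and $g_j(\alpha)=0$ otherwise. Suppose that $\alpha\mapsto(j(\alpha),(g_j(\alpha))_{j\in J})$ converges along $\mc U$. Then $j(\alpha)$ has a constant value $j$, and $g_j$ is constant, on some member of $\mc U$. That member is a singleton.

(2) For $z,r\in Z$ let $\Delta(z,r)$ be the first coordinate at which $z$ and $r$ differ, and let $\Delta(r,r)=\nu$. Give $\nu+1$ the discrete topology. Suppose that $z\mapsto(z,(\Delta(z,r))_{r\in Z})$ converges along $\mc U$. Then $\mc U$ converges to some $r\in Z$, and $\Delta(\cdot,r)$ is constant on a member of $\mc U$. The constant can only be $\nu$, so $\{r\}\in\mc U$.
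\end{proof}

We now recall what is known about $\mc M$. By Mycielski \cite{myc}, it contains every infinite cardinal below the first weakly inaccessible. It also contains $2^\nu$ for each infinite $\nu$ below the first measurable cardinal (see \cite{Ju1}); in particular $\cc\in\mc M$. Indeed, $D(\nu)\preceq D(\oo)^{2^\nu}$ for such $\nu$ by a theorem of \L o\'s \cite{los}, and Lemma \ref{code}(2) applies with $Z=D(2)^\nu$.

The language $\mc L_{\theta,\oo}$ is \emph{weakly compact} if a theory of size $\theta$ in it has a model whenever all its subtheories of size $<\theta$ do. We need the following results; see also \cite[5.2, 5.3, 5.5 and 5.6]{DS}.

\begin{thm}\label{known}
Let $\theta$ be an uncountable cardinal.
\begin{enumerate}
\item \emph{(Mr\'owka \cite{Mr2}, Chudnovsky \cite{Cud})} $\mc L_{\theta,\oo}$ is weakly compact iff no product of $\theta$ many discrete spaces of size $<\theta$ has a closed discrete subset of size $\theta$. In this case $\theta$ is weakly inaccessible.
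\item \emph{(Chudnovsky \cite{Cud}, Boos \cite{Boos})} If $\theta$ is a weakly compact cardinal then $\mc L_{\theta,\oo}$ is weakly compact after adding $\theta^+$ Cohen reals.
\item \emph{(Cody, Cox, Hamkins and Johnstone)} If $\mc L_{\theta,\oo}$ is weakly compact then $\theta$ is a weakly compact cardinal in $L$.
\end{enumerate}
\end{thm}

For infinite $\lambda$, let $\theta(\lambda)$ be the least cardinal such that $D(\oo)^\lambda$ has no closed discrete subset of that size. Thus $\oo<\theta(\lambda)\le\lambda^+$, and $\lambda\in\mc M$ iff $\theta(\lambda)=\lambda^+$. This cardinal is described in terms of infinitary languages by Lipparini \cite{Li1}, and the next lemma is essentially contained in that description.

\begin{lemma}\label{theta}
Suppose that $\theta=\theta(\lambda)\le\lambda$. Then no product of at most $\lambda$ many discrete spaces of size $<\theta$ has a closed discrete subset of size $\theta$. In particular, $\mc L_{\theta,\oo}$ is weakly compact and $\theta$ is weakly inaccessible.
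\end{lemma}

\begin{proof}
By the minimality of $\theta$, each factor embeds in $D(\oo)^\lambda$ as a closed subspace. Hence so does the product. The last sentence follows from Theorem \ref{known}(1).
\end{proof}

\section{Density and extent in products}\label{dande}

We now turn large closed discrete sets into dense ones. The first lemma is a variant of \cite[Lemmas 3.6 and 6.1]{DS}, which in turn are modelled on \cite[Theorem 1]{JS}.

\begin{lemma}\label{glue}
Let $Z$ and $X_i$ $(i\in I)$ be spaces, and let $J_n\subseteq I$ $(n<\oo)$ be pairwise disjoint, possibly empty. Suppose that each $Z\times X_{J_n}$ has a $\sigma$-closed-discrete subset of size $d(X_I)$. Then $Z\times X_I$ has a $\sigma$-closed-discrete subset whose projection to $X_I$ is dense.
\end{lemma}

\begin{proof}
Put $\delta=d(X_I)$. Let $\{d_\alpha:\alpha<\delta\}$ be dense in $X_I$, and let $\{s^n_\alpha:\alpha<\delta\}$ list the given subset of $Z\times X_{J_n}$ without repetitions. Let $e^n_\alpha\in Z\times X_I$ agree with $s^n_\alpha$ on $Z$ and on $J_n$, and with $d_\alpha$ on $I\setm J_n$.

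A set that projects injectively onto a closed discrete set is closed discrete. So $\{e^n_\alpha:n<\oo,\ \alpha<\delta\}$ is $\sigma$-closed-discrete. The support of a non-empty basic open set $U\subseteq X_I$ misses some $J_n$. If $d_\alpha\in U$ then $e^n_\alpha$ projects into $U$.
\end{proof}

The sets $J_n$ will come from the next lemma. It says that, once finitely many factors are dropped, a product splits into infinitely many parts, each as large as the whole.

\begin{lemma}\label{split}
Let $r$ be an ordinal-valued function on $I$. For every sufficiently large finite $F\subseteq I$, the set $I'=I\setm F$ admits an injection $\varphi:I'\times\oo\times\oo\to I'$ such that $r(\varphi(i,n,m))\ge r(i)$ for all $i,n,m$.
\end{lemma}

\begin{proof}
Well-order $I$ so that $r$ is non-decreasing. The order type is $\gamma+l$, where $l<\oo$ and $\gamma$ is zero or a limit. If $F$ contains the last $l$ elements then $I'$ is a disjoint union of intervals of type $\oo$. On such an interval $i_0<i_1<\dots$, put $\varphi(i_k,n,m)=i_{2^k3^n5^m}$.
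\end{proof}

Whenever we use this lemma, $J_n$ stands for $\varphi[I'\times\{n\}\times\oo]$.

\begin{thm}\label{hered}
Let $X$ be a product of $e$-separable Hausdorff spaces. Then every subproduct of $X$ is $e$-separable iff every subproduct of $X$ is wide.
\end{thm}

\begin{proof}
It is enough to show that $X=X_I$ is $e$-separable if all its subproducts are wide. We may assume that $I$ is infinite and that no factor is a singleton. Apply Lemma \ref{split} to $r(i)=d(X_i)$. By Fact \ref{hmp}, $d(X_{J_n})=d(X_{I'})$ for all $n$. So $X_{I'}$ is $e$-separable by Lemma \ref{glue}, with $Z$ a singleton. Only finitely many factors remain.
\end{proof}

For metrizable factors we can also take into account the help given by the finitely many dropped coordinates.

\begin{lemma}\label{head}
Let $Z$ be metrizable, and let $J_n\subseteq I$ be pairwise disjoint. Suppose that $V\times X_{J_n}$ has a $\sigma$-closed-discrete subset of size $d(X_I)$ for every $n$ and every non-empty open $V\subseteq Z$. Then $Z\times X_I$ is $e$-separable.
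\end{lemma}

\begin{proof}
Let $\mc B$ be a $\sigma$-discrete base of non-empty open subsets of $Z$. For $V\in\mc B$, Lemma \ref{glue} gives a $\sigma$-closed-discrete subset $E_V$ of $V\times X_I$ with dense projection to $X_I$. Since $V$ is an $F_\sigma$-set, $E_V$ is $\sigma$-closed-discrete in $Z\times X_I$. Then $\bigcup_{V\in\mc B}E_V$ is $\sigma$-closed-discrete and dense.
\end{proof}

\begin{thm}\label{complete}
A product of completely metrizable spaces is $e$-separable iff it is locally wide.
\end{thm}

\begin{proof}
Suppose that $X_I$ is locally wide. Let $r(i)$ be the least cardinal such that $X_i$ has no closed discrete subset of size $r(i)$, and apply Lemma \ref{split}.

Fix $i\in I'$ and a complete metric on $X_i$. Let $N_m$ be a maximal subset of $X_i$ whose points are at distance at least $2^{-m}$ from each other. Let $g_m:X_i\to N_m$ move each point by less than $2^{-m}$. An ultrafilter on $X_i$ along which all the $g_m$ converge is Cauchy, so it converges. Thus $X_i\preceq\prod_mN_m$. Now $N_m$ is closed discrete, so $|N_m|<r(i)$, and $N_m$ embeds in $X_{\varphi(i,n,m)}$ as a closed subspace. It follows that $X_{I'}\preceq X_{J_n}$ for every $n$.

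The space $Z=X_F$ is metrizable, so we are done if $X_{I'}$ is separable. Otherwise, let $V\subseteq Z$ be non-empty and open. The space $V\times X_{I'}$ is wide, so it has a $\sigma$-closed-discrete subset of the uncountable size $d(X_{I'})$. By Observation \ref{order}, so does $V\times X_{J_n}$. Now apply Lemma \ref{head}.
\end{proof}

\section{Wide products that are not $e$-separable}\label{counter}

One would like to have Theorem \ref{complete} for all $e$-separable factors. This is false, even for separable ones.

\begin{example}\label{zfc}
There is a separable 0-dimensional space $T$ such that $T\times D(2)^{\cc^+}$ is locally wide but not $e$-separable.
\end{example}

\begin{proof}
Fix a Bernstein set $B\subseteq D(2)^\oo$. Going through the $\oo_1$ basic open sets, choose a dense set $S\subseteq D(2)^{\oo_1}$ of countably supported points such that $s\mapsto s\restriction\oo$ maps $S$ injectively into $B$. Every compact subset of $S$ is then countable. Let $H=(\oo+1)^\cc$, where $\oo+1$ has the order topology, and put
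$$T=\big((D(2)^{\oo_1}\setm S)\times H\big)\cup\big(S\times D(\oo)^\cc\big)\subseteq D(2)^{\oo_1}\times H.$$
The separable space $D(2)^{\oo_1}\times D(\oo)^\cc$ is dense in $T$.

Let $X=T\times D(2)^{\cc^+}$, so that $d(X)\le\cc$. Every non-empty open subset of $X$ contains a closed copy of $D(\oo)^\cc$, lying over a point of $S$. Since $\cc\in\mc M$, the space $X$ is locally wide.

Let $E\subseteq X$ be closed discrete. Its accumulation points in $D(2)^{\oo_1}\times H\times D(2)^{\cc^+}$ form a compact set disjoint from $X$. This set projects to a compact, hence countable, subset of $S$. So for all large enough $\beta<\oo_1$ it misses the clopen set $U_\beta=\{(s,h,y):s(\beta)=1\}$, and then $E\cap U_\beta$ is finite. Therefore each $\sigma$-closed-discrete subset of $X$ meets some $U_\beta$ in a countable set. But $U_\beta\cap X$ is not separable, as it projects onto $D(2)^{\cc^+}$.
\end{proof}

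Next we show that, consistently, completeness cannot be dropped from Theorem \ref{complete}, and cofinite subproducts do not suffice in Theorem \ref{hered}. The hypothesis below holds after adding $\lambda^+$ Cohen reals to a model of GCH in which $\lambda$ is weakly compact, by Theorem \ref{known}(2).

\begin{thm}\label{metriccounter}
Suppose that $\lambda$ is uncountable, $\mc L_{\lambda,\oo}$ is weakly compact and $\cc=2^\lambda=\lambda^+$. Then there is a product $X$ of $\lambda$ many metrizable spaces such that $X$ is locally wide, all its cofinite subproducts are wide, and $X$ is not $e$-separable.
\end{thm}

\begin{proof}
Recall that $\lambda$ is weakly inaccessible. Let $P$ be a product of $\lambda$ many infinite discrete spaces whose sizes are below $\lambda$ and have supremum $\lambda$. Let $C^+$ be the Cantor set $C$ together with an isolated point $*$, with a fixed compatible metric. For $F\in[\lambda]^{<\oo}$, choose pairwise disjoint Cantor sets $C_F\subseteq C$ and subsets $Z_F\subseteq C_F$ of size $\lambda$.

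Call $E\subseteq(C^+)^\lambda\times P$ \emph{rich} if $|E|=\lambda$ and there are $\lambda$ many $i<\lambda$ for which $\{(x,p)\in E:x(i)=*\}$ has size $\lambda$. Call $z\in(C^+)^\lambda$ \emph{admissible} if there are no $F$ and $r\in C_F$ such that $z(i)=r$ for all $i\notin F$.

\begin{clm}\label{acc}
Let $R_i\subseteq C$ have size at most $\lambda$ for $i<\lambda$, and put $W=\prod_{i<\lambda}(C^+\setm R_i)\times P$. Every rich $E\subseteq W$ has an accumulation point $(z,p)\in W$ with $z$ admissible.
\end{clm}

\begin{proof}
For a non-empty closed $A\subseteq C^+$, let $h_A(x)$ be the least $m$ with $\operatorname{dist}(x,A)\ge2^{-m}$ if $x\notin A$, and let $h_A(x)=0$ if $x\in A$. The functions $h_{\{r\}}$ $(r\in R_i)$ show that $C^+\setm R_i\preceq D(\oo)^\lambda$. Hence $W\times D(\oo)^\lambda\preceq P\times D(\oo)^\lambda$. By Theorem \ref{known}(1) and Observation \ref{order}(3),
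\begin{itemize}
\item[$(\star)$] every function from a set of size $\lambda$ to $W\times D(\oo)^\lambda$ converges along some non-principal ultrafilter.
\end{itemize}
In particular, each subset of $W$ of size $\lambda$ accumulates in $W$. Since $E$ is rich, there is $S\in[\lambda]^\lambda$ such that for each $i\in S$ the set $E$ has an accumulation point $(z_i,p_i)\in W$ with $z_i(i)=*$.

We may assume that no $z_i$ is admissible. Say $z_i$ takes the constant value $r_i\in C_{F_i}$ outside $F_i$. Then $i\in F_i$, so $i\mapsto F_i$ is finite-to-one. Shrinking $S$, we may assume that the $F_i$ are distinct and form a $\Delta$-system. Apply $(\star)$ to the function
$$i\mapsto\big((z_i,p_i),(h_{C_F}(r_i))_{F\in[\lambda]^{<\oo}}\big)$$
to get a non-principal ultrafilter $\mc U$ on $S$. The limit $(z,p)\in W$ of the points $(z_i,p_i)$ is again an accumulation point of $E$.

Let $r\in C$ be the $\mc U$-limit of the $r_i$. For each $F$, at most one $r_i$ lies in $C_F$, and $h_{C_F}(r_i)$ is constant on a member of $\mc U$. So $r\notin C_F$. If $j$ is outside the root of the $\Delta$-system, then $z_i(j)=r_i$ for all but at most one $i$, and so $z(j)=r$. Thus $z$ is admissible.
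\end{proof}

List the rich sets as $\{E_\xi:\xi<\lambda^+\}$. In $\lambda^+$ stages we enlarge sets $A_i,R_i\subseteq C^+$ $(i<\lambda)$ of accepted and rejected points, taking unions at limits. At each stage these sets have size at most $\lambda$, we have $A_i\cap R_i=\emptyset$, and
\begin{itemize}
\item[$(\dagger)$] if $r\in C_F\setm Z_F$ belongs to some $A_j$, then $r\in R_i$ for some $i\notin F$.
\end{itemize}
Initially $A_i=\{*\}\cup\bigcup_FZ_F$ and $R_i=\emptyset$.

At stage $\xi$, form $W$ from the current sets $R_i$. If $E_\xi\not\subseteq W$, do nothing. Otherwise take $(z,p)$ from Claim \ref{acc} and add $z(i)$ to $A_i$ for all $i$. Consider each value $r$ of $z$ that lies in some $C_F\setm Z_F$ and did not belong to any $A_j$ before this stage. By admissibility there is $i\notin F$ with $z(i)\ne r$. Add $r$ to one such $R_i$. This preserves all the requirements.

Let $X_i$ be the final value of $A_i$, and put $X=\prod_{i<\lambda}X_i\times P$. Then $w(X)\le\lambda$. By $(\dagger)$ we have $C_F\cap\bigcap_{i\notin F}X_i=Z_F$. So the constant functions with value in $C_F$ form a closed copy of $Z_F$ in $\prod_{i\notin F}X_i$. Each cofinite subproduct of $X$ therefore contains a closed copy of some $Z_F\times D(\oo)^\lambda$. By Lemma \ref{code}(2), it has a closed discrete subset of size $\lambda$, so it is wide. Each non-empty open subset of $X$ contains a closed copy of a cofinite subproduct, so it is wide too.

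Finally, suppose that $\bigcup_nD_n$ is dense in $X$, with each $D_n$ closed discrete. For every $i$, the open set $\{(x,p)\in X:x(i)=*\}$ projects onto $P$, so it has density $\lambda$. Hence it meets some $D_n$ in $\lambda$ points. As $\lambda$ is regular and uncountable, some $D_n$ is rich, say $D_n=E_\xi$. But $X\subseteq W$ at every stage, so at stage $\xi$ we put an accumulation point of $D_n$ into $X$. This is a contradiction.
\end{proof}

\section{Preservation under products}\label{pres}

We now prove the main results. For $\kappa\le\cc$, products of $\kappa$ many $e$-separable spaces are reduced to products of discrete spaces in \cite[Lemma 5.13]{DS}, by indexing the factors with reals. We need a reduction that works for all $\kappa$ and keeps track of the individual factors.

Let $\nu\ge2$ be a cardinal. An $e$-separable space $X$ has \emph{type} $\nu$ if either $\nu$ is finite and $X$ is countably compact, or $X$ is not countably compact and $d(X)=\nu$. Thus every $e$-separable space has a type, and $D(\nu)$ has type $\nu$.

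Given an infinite family $(\nu_i)_{i\in I}$ of cardinals $\ge2$, we put $P=\prod_{i\in I}D(\nu_i)$ and
\begin{align*}
\kappa&=|I|, & \mu&=\max\Big\{\oo,\ \min_{F\in[I]^{<\oo}}\ \sup_{i\notin F}\nu_i\Big\},\\
\lambda&=|\{i\in I:\nu_i\ge\oo\}|, & \delta&=\max\{\mu,\log\kappa\}.
\end{align*}
By Fact \ref{hmp}, $\delta$ is the least density of a cofinite subproduct of $P$.

\begin{thm}\label{transfer}
The following are equivalent:
\begin{itemize}
\item[$(a)$] $X_I$ is $e$-separable whenever each $X_i$ is an $e$-separable space of type $\nu_i$;
\item[$(b)$] $P$ is $e$-separable;
\item[$(c)$] every cofinite subproduct of $P$ has a $\sigma$-closed-discrete subset of size $\delta$.
\end{itemize}
\end{thm}

\begin{proof}
$(a)\Rightarrow(b)$ is trivial. For $(b)\Rightarrow(c)$, note that a cofinite subproduct of $P$ is homeomorphic to an open subspace of $P$, and has density at least $\delta$.

Assume $(c)$ and let the $X_i$ be as in $(a)$. Apply Lemma \ref{split} to $r(i)=\nu_i$, with $F$ so large that $\nu_i\le\mu$ for all $i\in I'$. It is enough to show that $X_{I'}$ is $e$-separable. Factors of finite type are separable, so $d(X_{I'})\le\delta$ by Fact \ref{hmp}. Hence we may assume that $\delta>\oo$.

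We claim that
$$D(\nu_i)\preceq\prod_{m<\oo}X_{\varphi(i,n,m)}\qquad\text{for all }i\in I'\text{ and }n<\oo.$$
This is clear if $\nu_i$ is finite. Otherwise, each factor on the right has an infinite closed discrete subset, and also a $\sigma$-closed-discrete subset of size $\nu_i$. If $\nu_i=\oo$ or $\cf(\nu_i)>\oo$, then the first factor already has a closed discrete subset of size $\nu_i$. In the remaining case, write $\nu_i=\sup_m\rho_m$ with $\oo\le\rho_m<\nu_i$. The first factor contains a closed copy of $D(\oo)$, and the factor numbered $m+1$ contains a closed copy of $D(\rho_m)$. The claim now follows from Lemma \ref{code}(1).

Taking the product over $i\in I'$, we get $\prod_{i\in I'}D(\nu_i)\preceq X_{J_n}$. By $(c)$ and Observation \ref{order}(4), each $X_{J_n}$ has a $\sigma$-closed-discrete subset of size $\delta$. So $X_{I'}$ is $e$-separable by Lemma \ref{glue}.
\end{proof}

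Outside one interval of cardinals, condition $(c)$ is decided by cardinal arithmetic.

\begin{lemma}\label{cases}
\begin{enumerate}
\item If $\kappa>2^{\max\{\lambda,\mu\}}$ then $P$ is not $e$-separable.
\item If $\kappa\le2^{\max\{\lambda,\mu\}}$ then $P$ is $e$-separable, except possibly when $\lambda$ is infinite and $\theta(\lambda)\le\delta\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $\delta>\max\{\lambda,\mu\}$. Some cofinite subproduct of $P$ is the product of a compact space and a space of weight at most $\max\{\lambda,\mu\}$. By Observation \ref{order}, condition $(c)$ fails.

(2) Here $\delta\le\max\{\lambda,\mu\}$. If $\delta=\oo$ then $(c)$ is trivial, so suppose that $\delta>\oo$. Then $\lambda$ is infinite. Let $P'$ be a cofinite subproduct of $P$, and let $J$ be the set of indices of its infinite factors, so that $|J|=\lambda$.

If $\delta\le\lambda$ and $\delta<\theta(\lambda)$, then $D(\delta)\preceq D(\oo)^\lambda\preceq P'$. If $\delta>\lambda$, then $\delta=\mu$. Pick $j\in J$ with $\nu_j\ge\lambda$. The remaining $\nu_i$ $(i\in J\setm\{j\})$ have supremum at least $\mu$, so Lemma \ref{code}(1) gives
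$$D(\delta)\preceq D(\lambda)\times\prod_{i\in J\setm\{j\}}D(\nu_i)\preceq P'.$$
In both cases $(c)$ holds.
\end{proof}

\begin{thm}\label{main}
For infinite cardinals $\lambda\le\kappa$, the following are equivalent:
\begin{itemize}
\item[$(a)$] every product of $\kappa$ many $e$-separable spaces, exactly $\lambda$ of which are not countably compact, is $e$-separable;
\item[$(b)$] every product of $\kappa$ many discrete spaces, exactly $\lambda$ of which are infinite, is $e$-separable;
\item[$(c)$] $\kappa\le2^\lambda$ and $\lambda\in\mc M$.
\end{itemize}
\end{thm}

\begin{proof}
$(a)\Rightarrow(b)$ is trivial. For $(c)\Rightarrow(a)$, let $\nu_i$ be a type of the $i$-th factor. Since $\theta(\lambda)>\lambda$, Lemma \ref{cases}(2) shows that $P$ is $e$-separable, and Theorem \ref{transfer} applies.

Now suppose that $(c)$ fails. If $\kappa>2^\lambda$, then $D(\oo)^\lambda\times D(2)^\kappa$ is not $e$-separable by Lemma \ref{cases}(1). If $\lambda\notin\mc M$, then $\theta=\theta(\lambda)\le\lambda$ is weakly inaccessible. Let $Q$ be a product of $\lambda$ many infinite discrete spaces whose sizes are below $\theta$ and have supremum $\theta$. By Lemma \ref{theta}, $Q$ has no closed discrete subset of size $\theta$. Since $\theta$ is regular and uncountable, $Q$ is not wide. Neither is $Q\times D(2)^\kappa$, as $Q\times D(2)^\kappa\preceq Q$. So $(b)$ fails. (If $\kappa=\lambda$, the space $Q$ itself is a counterexample with only infinite factors.)
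\end{proof}

For finite $\lambda$ we have $\mu=\oo$, and Lemma \ref{cases} shows that the corresponding condition is $\kappa\le\cc$.

By Lemma \ref{theta} and Theorem \ref{known}(1), the least infinite cardinal outside $\mc M$ is the least uncountable $\theta$ with $\mc L_{\theta,\oo}$ weakly compact, if either exists. So for $\kappa\le\cc$ we recover the theorem of \cite{DS} quoted in the introduction. Without any bound on the number of factors, we get:

\begin{corol}\label{allprod}
All products of non-countably-compact $e$-separable spaces, of any size, are $e$-separable iff there is no uncountable $\theta$ such that $\mc L_{\theta,\oo}$ is weakly compact.
\end{corol}

Since $\mc M$ contains the appropriate powers of $2$, some cases need no hypothesis.

\begin{corol}
If $\nu$ is infinite and below the first measurable cardinal, then every product of exactly $2^\nu$ many non-countably-compact $e$-separable spaces is $e$-separable.
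\end{corol}

We can also complete the picture for metrizable factors.

\begin{corol}\label{metric}
Let $X$ be an infinite product of metrizable spaces $X_i$ of types $\nu_i$, none a singleton. If $\lambda$ is finite or $\lambda\in\mc M$, then the following are equivalent:
\begin{itemize}
\item[$(a)$] $X$ is $e$-separable;
\item[$(b)$] $X$ is locally wide;
\item[$(c)$] either $\kappa\le2^{\max\{\lambda,\mu\}}$, or in some factor all non-empty open sets have density at least $\log\kappa$.
\end{itemize}
\end{corol}

\begin{proof}
If $\kappa\le2^{\max\{\lambda,\mu\}}$ then all three hold, by Lemma \ref{cases} and Theorem \ref{transfer}. So assume that $\delta=\log\kappa>\max\{\lambda,\mu\}$. Choose a finite $F$ with $\nu_i\le\mu$ outside $F$. Then $X_{I\setm F}$ has density $\delta$. It is the product of a compact space and a space of weight $<\delta$.

If $(c)$ fails, then $X_F$ has a non-empty open subset $V$ of weight $<\delta$. By Observation \ref{order}, $V\times X_{I\setm F}$ is not wide, so $(b)$ fails. If $(c)$ holds, we may assume that $F$ contains the witnessing index. Every non-empty open $V\subseteq X_F$ is then wide and has density at least $\delta$. So $(a)$ follows from Lemma \ref{head} with all $J_n$ empty.
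\end{proof}

Together with Theorems \ref{known} and \ref{metriccounter}, this gives:

\begin{corol}
The existence of a locally wide, non-$e$-separable product of metrizable spaces is equiconsistent with a weakly compact cardinal.
\end{corol}

It remains to look at the exceptional interval in Lemma \ref{cases}. The inequality $\theta(\lambda)<\lambda$ says that $\theta(\lambda)$ has a form of Schanker's weak measurability \cite{Sch} without inaccessibility; compare \cite{Li2}. The next lemma is the analogue of Schanker's lower bound for that notion. We use covering to obtain a well-founded ultrapower.

\begin{lemma}\label{core}
If $\theta(\lambda)<\lambda$ for some $\lambda$, then there is an inner model with a measurable cardinal.
\end{lemma}

\begin{proof}
Suppose that there is no such inner model, and let $K$ be the Dodd--Jensen core model. It is an inner model of ZFC and GCH. Every uncountable set of ordinals is contained in a set in $K$ of the same size. There is no non-trivial elementary embedding of $K$ into a transitive class. (See \cite{DJ1,DJ2} or \cite[Chapter 35]{Jech}.)

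Let $\theta=\theta(\lambda)<\lambda$, and let $\mc F$ be the set of all $f:\theta\to\theta$ in $K$ with bounded range. Then $|\mc F|\le\theta^+\le\lambda$. By Lemma \ref{theta} and Observation \ref{order}(3), the map $\alpha\mapsto(f(\alpha))_{f\in\mc F}$ converges along a non-principal ultrafilter $\mc U$ on $\theta$. So every $f\in\mc F$ is constant on a member of $\mc U$.

Let $A_n\in\mc U\cap K$ for $n<\oo$. By covering, the $A_n$ all occur in a sequence $(B_\xi)_{\xi<\gamma}\in K$ of subsets of $\theta$, with $\gamma<\oo_2$. Partition $\theta$ according to membership in the sets $B_\xi$. In $K$, the number of classes is at most $2^{|\gamma|}$, which is at most the true $\oo_2$ and hence below $\theta$. So the partition is coded by a member of $\mc F$, and one class belongs to $\mc U$. This class is contained in every $A_n$. Thus $\bigcap_nA_n\ne\emptyset$.

It follows that the ultrapower of $K$ by $\mc U\cap K$, formed with functions in $K$, is well-founded. As $\mc U$ is non-principal, the associated embedding is non-trivial. This is a contradiction.
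\end{proof}

Below a measurable cardinal in consistency strength, the classification is now explicit.

\begin{corol}\label{explicit}
Suppose that there is no inner model with a measurable cardinal. Then the conditions of Theorem \ref{transfer} fail iff one of the following holds:
\begin{enumerate}
\item $\kappa>2^{\max\{\lambda,\mu\}}$;
\item $\delta=\lambda>\oo$, the language $\mc L_{\lambda,\oo}$ is weakly compact, and $\nu_i<\lambda$ for all but finitely many $i$.
\end{enumerate}
\end{corol}

\begin{proof}
Each alternative refutes condition $(c)$, by Lemma \ref{cases}(1) and Theorem \ref{known}(1) respectively. Conversely, suppose that $(c)$ and (1) both fail. Lemmas \ref{cases} and \ref{core} give $\theta(\lambda)=\delta=\lambda$, so $\mc L_{\lambda,\oo}$ is weakly compact. If infinitely many $\nu_i$ were at least $\lambda$, then $(c)$ would hold.
\end{proof}

The hypothesis is needed even below $\cc$, as the usual lifting argument for Cohen forcing shows.

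\begin{lemma}\label{cohen}
Let $\tau$ be measurable and let $\rho=\rho^\tau$ be infinite. After adding $\rho$ Cohen reals, $\cc=\rho$ and no $\lambda$ with $\tau\le\lambda<\cc$ belongs to $\mc M$.
\end{lemma}

\begin{proof}
Let $G\subseteq\Fn(\rho,2)$ be generic; then $\cc=\rho$ in $V[G]$. Let $(x_\alpha)_{\alpha<\tau}\in V[G]$ be distinct points of $D(\oo)^\lambda$, and put $f_i(\alpha)=x_\alpha(i)$. By the ccc, this sequence lies in $V[G_A]$, where $G_A=G\cap\Fn(A,2)$ for some $A\subseteq\rho$ in $V$ of size at most $\lambda$.

Let $j:V\to N$ be the ultrapower by a measure on $\tau$. Since $|j(A)|\le\rho=|\rho\setm A|$, there is in $V$ an injection $h:j(A)\to\rho$ with $h(j(a))=a$ for $a\in A$. Pulling $G$ back along $h$ gives a $V$-generic filter $H\subseteq\Fn(j(A),2)$ which contains $j[G_A]$. So, in $V[G]$, the embedding lifts to $j:V[G_A]\to N[H]$.

Define $y\in D(\oo)^\lambda$ by $y(i)=j(f_i)(\tau)$. For finite $F\subseteq\lambda$, the set $B=\{\alpha<\tau:x_\alpha\restriction F=y\restriction F\}$ satisfies $\tau\in j(B)$, so it is infinite. Thus $y$ is an accumulation point of the $x_\alpha$, and $\theta(\lambda)\le\tau\le\lambda$.
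\end{proof}

\begin{corol}\label{equi}
The existence of a non-$e$-separable product of exactly $\lambda$ many infinite discrete spaces, for some successor cardinal $\lambda<\cc$, is equiconsistent with a measurable cardinal.
\end{corol}

\begin{proof}
By Theorem \ref{main} and its proof, such a product exists iff some infinite successor cardinal $\lambda<\cc$ is outside $\mc M$. In that case $\theta(\lambda)<\lambda$, because $\theta(\lambda)$ is a limit cardinal, and Lemma \ref{core} applies. Conversely, use Lemma \ref{cohen} with $\rho=2^{\tau^+}$ and $\lambda=\tau^+$.
\end{proof}

\section{Final remarks and further questions}

Countably compact factors were treated above as if they contributed no closed discrete sets. In a particular product they may contribute a great deal. The following example, built by Nov\'ak's method \cite{novak}, answers \cite[Problem 3.10]{DS}.

\begin{example}
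There is a non-separable, countably compact Tychonoff space $X$ such that $X^2$ is $e$-separable.
\end{example}

\begin{proof}
Let $\Omega$ be the Stone space of the regular open algebra of $D(\oo_1)^\oo$. It is compact and extremally disconnected. The clopen sets $U_s$ corresponding to the finite sequences $s\in\oo_1^{<\oo}$ form a $\pi$-base, and the set $A=\bigcap_n\bigcup_{|s|=n}U_s$ meets each of them.

For each $n$ and each pair $s,t$ of length $n$, pick $a_{s,t}\in A\cap U_s$ and $b_{s,t}\in A\cap U_t$. Do this so that, for fixed $n$, all these points lie in different sets $U_u$ with $|u|=n+1$. Let $E_n$ be the set of the resulting pairs $(a_{s,t},b_{s,t})$. Then $\bigcup_nE_n$ is dense in $\Omega^2$.

An accumulation point of $E_n$ is the limit of these pairs along a non-principal ultrafilter, and neither of its coordinates lies in $A$. Disjoint open subsets of $\Omega$ have disjoint closures. So the two coordinates are distinct, and each of them determines the ultrafilter. Let $R\subseteq\Omega^2$ consist of all accumulation points of all the $E_n$. Then $R$ is irreflexive, and each point is $R$-related, in either direction, to only countably many points.

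Every infinite subset of $\Omega$ has at least $2^\cc$ accumulation points, as its closure contains a copy of $\beta\oo$. So if $|Y|\le\cc$ and $Y^2\cap R=\emptyset$, we can add to $Y$ an accumulation point of any given infinite subset and keep these two properties. Start with the set of all the points $a_{s,t},b_{s,t}$, and close off in $\cc\cdot\oo_1$ steps (ordinal product). We get a countably compact dense $X\subseteq\Omega$ with $X^2\cap R=\emptyset$. Each $E_n$ is closed discrete in $X^2$. Finally, $X$ has uncountable cellularity, so it is not separable.
\end{proof}

A space is \emph{$d$-separable} if it has a $\sigma$-discrete dense subset. Problem 4.6 of \cite{DS} asks for a ZFC example in which no such subset has size $d(X)$. One is obtained by combining the two-part scheme of \cite[Claim 4.3]{DS} with the coding of \cite{JS}.

\begin{example}
There is a $d$-separable 0-dimensional space $X$ with $d(X)\le\cc$ that has no $\sigma$-discrete dense subset of size at most $\cc$.
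\end{example}

\begin{proof}
Let $Z$ be $\{0,1\}^{\cc^+\times\oo_1}$, with the topology generated by countable partial functions. Discrete subsets of $Z$ are nowhere dense, and so are countable unions of nowhere dense sets. By the Engelking--Kar\l owicz theorem \cite{EK}, $Z$ has a dense subset $Y$ of size at most $\cc$.

List the countably supported points of $Z$ as $\{s_\alpha:\alpha<\cc^+\}$. For $\xi<\oo_1$, let $e^\xi_\alpha$ agree with $s_\alpha$ outside $\cc^+\times\{\xi\}$, and on $\cc^+\times\{\xi\}$ let it take the value $1$ only at $(\alpha,\xi)$. Each $E_\xi=\{e^\xi_\alpha:\alpha<\cc^+\}$ is discrete, and the union of any uncountably many of them is dense.

List the finitely supported points of $D(2)^{\oo_1}$ without repetitions as $\{r_\xi:\xi<\oo_1\}$. They form a $\sigma$-discrete set which meets every non-empty open set in uncountably many points. Hence $E=\bigcup_\xi E_\xi\times\{r_\xi\}$ is $\sigma$-discrete and dense in $Z\times D(2)^{\oo_1}$. Take a countable dense $Q\subseteq D(2)^{\oo_1}$ and put $X=E\cup(Y\times Q)$. Then $X$ is $d$-separable and $d(X)\le\cc$.

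Let $H\subseteq X$ be $\sigma$-discrete and of size at most $\cc$. For $q\in Q$, the projection of $H\cap(Y\times\{q\})$ to $Z$ is $\sigma$-discrete, hence nowhere dense. The projection of $H\cap E$ consists of at most $\cc$ countably supported points, so it is nowhere dense as well. Thus $H$ is not dense in $X$.
\end{proof}

We close with two questions. The first has a consistent positive answer by Theorem \ref{metriccounter}, but only from a large cardinal.

\begin{prob}
Is there, in ZFC, a non-$e$-separable product of $e$-separable Tychonoff spaces all of whose cofinite subproducts are wide?
\end{prob}

The counterexample in Example \ref{zfc} has $\cc^+$ factors. The one in Theorem \ref{metriccounter} has fewer than $\cc$, but it uses a cardinal arithmetic assumption.

\begin{prob}
Suppose that $\mc L_{\lambda,\oo}$ is weakly compact for some uncountable $\lambda<\cc$. Must there be a locally wide product of $\lambda$ many metrizable spaces that is not $e$-separable?
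\end{prob}

\end{document}
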